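\documentclass[letterpaper,11pt,reqno]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\g}{\mathfrak g}
\newcommand{\sr}{\mathsf r}
\newcommand{\limitcone}{\mathcal L_\Gamma}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title[Non-arithmeticity of Jordan spectra]{A short proof of non-arithmeticity \\ of Jordan spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

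\begin{abstract}
Benoist proved that the Jordan projections of a Zariski dense subgroup of a connected semisimple real algebraic group $G$ generate a dense subgroup of the Cartan subspace. We give a short proof which uses the powers of a single, arbitrary loxodromic element. If a nonzero linear form took only integer values on the Jordan spectrum, then an explicit linear combination of logarithms of matrix coefficients would be a nontrivial local homomorphism from $G$ to $\R$, which semisimplicity forbids. The only analytic ingredient is the uniqueness of the coefficients of an exponential series.
\end{abstract}

\maketitle

\section{Introduction}

The closed geodesics of a non-elementary rank one locally symmetric space cannot all have lengths in one discrete subgroup of $\R$. This fact, known as non-arithmeticity of the length spectrum, is due to Dal'bo \cite{Dal99} in dimension two and to I.~Kim \cite{Kim06} in general. Its extension to higher rank is a theorem of Benoist, on which many mixing, counting and limit theorems depend. The purpose of this note is to give a short and elementary proof of that extension.

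Throughout, $G$ is a connected semisimple real algebraic group, $\fa$ is the Lie algebra of a maximal real split torus, and $\fa^+\subset\fa$ is a closed Weyl chamber. The hyperbolic part in the Jordan decomposition of $x\in G$ is conjugate to $\exp\lambda(x)$ for exactly one $\lambda(x)\in\fa^+$. This defines the Jordan projection
\[
\lambda:G\to\fa^+.
\]
For $G=\mathrm{SL}_n(\R)$, it lists the logarithms of the moduli of the eigenvalues in decreasing order. For a subsemigroup $\Gamma\subset G$, we call $\lambda(\Gamma)$ the \emph{Jordan spectrum} of $\Gamma$, and we call the closure $\limitcone$ of $\R_{\geq0}\lambda(\Gamma)$ its \emph{limit cone}.

\begin{theorem}[Benoist, \cite{Ben97}, \cite{Ben00}]\label{m1}
For every Zariski dense subgroup, or subsemigroup, $\Gamma$ of $G$, the following hold:
\begin{enumerate}
\item the additive group generated by $\lambda(\Gamma)$ is dense in $\fa$;
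\item the interior of $\limitcone$ is nonempty.
\end{enumerate}
\end{theorem}

As in \cite{OS26}, we first prove a scalar version.

\begin{theorem}\label{m2}
Let $\Gamma\subset G$ be a Zariski dense subsemigroup and let $\psi\in\fa^*$ be nonzero. Then the additive group generated by $\psi(\lambda(\Gamma))$ is dense in $\R$.
\end{theorem}

Several proofs are known. Benoist's work is based on Schottky semigroups and Hardy fields. Quint \cite{Qui05} and Benoist--Quint \cite[Chapter 7]{BQ16} study the defects $\lambda(gh)-\lambda(g)-\lambda(h)$ and their limits, which are cross-ratios. They produce such quantities whose images under $\psi$ are arbitrarily small but nonzero. To do so, one has to locate the dominant term of an asymptotic expansion and choose the elements so that this term survives. Grama--Quint--Xiao \cite{GQX26} recently extended this method to include the arguments of the eigenvalues, strengthening a theorem of Guivarc'h--Raugi \cite{GR07}. Oh--Sarkar \cite{OS26} gave a dynamical proof. It combines a Schottky coding, the Liv\v{s}ic theorem, the derivative of a holonomy along root spaces, and the fact that the limit set is not locally contained in a smooth hypersurface \cite[Lemma 2.11]{ELO23}.

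In the proof below, no small quantity has to be estimated from below. Take any loxodromic $g\in\Gamma$. On a Zariski open neighborhood of $e$ in $G$, the limit
\[
\phi(x)=\lim_{n\to\infty}\psi\bigl(\lambda(g^nx)-n\lambda(g)\bigr)
\]
exists, and it is a linear combination of logarithms of absolute values of matrix coefficients. For $\mathrm{SL}_n(\R)$, these coefficients are the leading principal minors in an eigenbasis of $g$. If $\psi(\lambda(\Gamma))\subset\Z$, then for $x,y\in\Gamma$ in the domain of $\phi$,
\[
\phi(xg^ny)-\phi(x)-\phi(g^n)-\phi(y)
\]
is an integer which tends to $0$, so it vanishes for large $n$. It is also a series of exponentials in $n$ whose coefficients are rational functions of $(x,y)$. By Zariski density these coefficients vanish identically. We may then take $x,y$ close to $e$ and \emph{put $n=0$}, obtaining
\[
\phi(xy)=\phi(x)+\phi(y).
\]
Since $\g=[\g,\g]$ for the Lie algebra $\g$ of $G$, this forces $\psi=0$.

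The argument needs no Schottky subgroup, limit set or computation with root spaces, and it imposes no genericity condition on $g$. Beyond basic structure theory, we quote only the existence of proximal representations and of one loxodromic element (Lemmas \ref{lem:tits} and \ref{lem:lox}). The convexity of $\limitcone$, which is needed for Theorem \ref{m1}(2), is reproved in Lemma \ref{lem:convex}.

The closest earlier proof is that of \cite[Chapter 7]{BQ16}. We take from it the use of proximal representations and the limit formula of Lemma \ref{lem:limit}, which is a one-sided form of the formula for cross-ratios given there. Playing discreteness against cross-ratios that converge to the trivial value is also a standard device. The passage from large $n$ to $n=0$ appears in the work of Choi--Kim \cite{CK26} on mapping class groups, where it is carried out for a linear recurrence by the Cayley--Hamilton theorem. Here the arbitrary real coefficients of $\psi$ lead to an infinite series instead. Expansions of logarithms of traces into such series were used by Bridgeman--Canary--Labourie--Sambarino \cite{BCLS15} to study the pressure metric. What appears to be new is the reduction of Benoist's theorem, by these means, to the absence of local homomorphisms from $G$ to $\R$.

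\section{Preliminaries}

The group $G$ may be either the group of real points of a connected semisimple algebraic group over $\R$, or its identity component. In both cases $G$ is irreducible in the Zariski topology. Put $A=\exp\fa$ and $k=\dim\fa$; we assume $k\geq1$, since otherwise there is nothing to prove. The centralizer of $A$ is $MA$ with $M$ compact. We write $\sr(X)$ for the spectral radius of a matrix $X$, and recall that $\sr$ is continuous.

\begin{lemma}[{\cite{Tit71}; see \cite[Lemma 6.32]{BQ16}}]\label{lem:tits}
There are irreducible real algebraic representations $\rho_i:G\to\mathrm{GL}(V_i)$, $1\leq i\leq k$, whose highest restricted weights $\chi_1,\ldots,\chi_k$ form a basis of $\fa^*$ and whose highest weight spaces are lines.
\end{lemma}

For $\mathrm{SL}_n(\R)$, one takes the exterior powers of $\R^n$. Every other weight of $\fa$ on $V_i$ is obtained from $\chi_i$ by subtracting a nonempty sum of positive roots. In particular,
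\begin{equation}\label{eq:radius}
\chi_i(\lambda(x))=\log\sr(\rho_i(x))\qquad\text{for all }x\in G.
\end{equation}

An element $g\in G$ is \emph{loxodromic} if $\lambda(g)\in\operatorname{int}\fa^+$. Such an element is conjugate to $m\exp\lambda(g)$ for some $m\in M$.

\begin{lemma}[{\cite{BL93}, \cite{Pra94}; see \cite[Theorem 6.36]{BQ16}}]\label{lem:lox}
Every Zariski dense subsemigroup of $G$ contains a loxodromic element.
\end{lemma}

From now on, we fix a Zariski dense subsemigroup $\Gamma\subset G$ and a loxodromic element $g\in\Gamma$. After conjugating $\Gamma$, we may assume that $g=m\exp\lambda(g)$ with $m\in M$. The compact group $M$ preserves each weight space of $V_i$. Hence $V_i\otimes\C$ has a basis of weight vectors, beginning with a real highest weight vector, in which
\[
\rho_i(g)=\diag(t_{i0},t_{i1},\ldots,t_{id_i}),
\qquad 0<|t_{ij}|<|t_{i0}|\quad\text{for }j\geq1.
\]
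Matrix entries will always refer to this basis. The corner entry
\[
f_i(x):=\rho_i(x)_{00}
\]
is a real-valued polynomial function on $G$, and
\begin{equation}\label{eq:corner}
f_i(g^n)=t_{i0}^n,\qquad f_i(\exp H)=e^{\chi_i(H)}\quad\text{for }H\in\fa.
\end{equation}

\section{An identity principle for linear contractions}

The following lemma contains all the analysis we need. Its proof is the classical decomposition of a power series into eigenfunctions of a diagonal map.

\begin{lemma}\label{lem:identity}
Let $T=\diag(z_1,\ldots,z_d)$ with $0<|z_j|<1$, and let $F$ be holomorphic on an open polydisc $\D\subset\C^d$ centered at $0$. Then
\[
E:=\{v\in\C^d: F(T^nv)=0\text{ for all sufficiently large }n\}
\]
is Zariski closed, and $F$ vanishes on $E\cap\D$.
\end{lemma}

\begin{proof}
The Taylor series $F(v)=\sum_\nu b_\nu v^\nu$, written in multi-index notation, converges absolutely on $\D$. For $w\in\C-\{0\}$, put
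\[
F_w(v):=\sum_{\nu:\,z^\nu=w}b_\nu v^\nu.
\]
This is a polynomial, because $z^\nu\to0$ as $|\nu|\to\infty$. It satisfies $F_w(Tv)=wF_w(v)$, and so
\begin{equation}\label{eq:series}
F(T^nv)=\sum_w F_w(v)\,w^n\qquad\text{whenever }T^nv\in\D.
\end{equation}
Both assertions follow once we show that $E$ is the common zero set of the $F_w$. By \eqref{eq:series}, that zero set is contained in $E$.

Conversely, let $v\in E$. Replacing $v$ by $T^{n_0}v$ only multiplies $F_w(v)$ by $w^{n_0}\neq0$, so we may assume that $v\in\D$ and $F(T^nv)=0$ for all $n\geq0$. Suppose that $F_u(v)\neq0$ for some $u$, and choose such a $u$ of largest modulus. For every $N\geq1$,
\[
0=\frac1N\sum_{n=0}^{N-1}u^{-n}F(T^nv)
=\sum_{|w|\leq|u|}F_w(v)\cdot\frac1N\sum_{n=0}^{N-1}\Bigl(\frac wu\Bigr)^n.
\]
The inner averages have modulus at most $1$, and they tend to $0$ unless $w=u$. Since $\sum_w|F_w(v)|<\infty$, letting $N\to\infty$ gives $F_u(v)=0$, a contradiction.
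\end{proof}

\section{The logarithmic matrix coefficient and local additivity}

In this section, we attach to a linear form $\psi=\sum_{i=1}^kc_i\chi_i\in\fa^*$ a function on $G$, and show that it is additive near $e$ if $\psi(\lambda(\Gamma))\subset\Z$.

\begin{definition}[Logarithmic matrix coefficient]
On the Zariski open set $\Omega:=\{x\in G: f_1(x)\cdots f_k(x)\neq0\}$, define
\[
\phi(x):=\sum_{i=1}^kc_i\log|f_i(x)|.
\]
\end{definition}

The function $\phi$ is smooth. By \eqref{eq:corner}, the set $\Omega$ contains $A$ and all powers of $g$, and
\begin{equation}\label{eq:onA}
\phi(\exp H)=\psi(H)\qquad\text{for all }H\in\fa.
\end{equation}

\begin{lemma}\label{lem:limit}
For every $x\in\Omega$,
\[
\phi(x)=\lim_{n\to\infty}\psi\bigl(\lambda(g^nx)-n\lambda(g)\bigr).
\]
\end{lemma}

\begin{proof}
The matrices $t_{i0}^{-n}\rho_i(g^nx)$ converge to the matrix whose top row is that of $\rho_i(x)$ and whose other rows are zero. The latter has spectral radius $|f_i(x)|$. By \eqref{eq:radius}, we get $\chi_i(\lambda(g^nx)-n\lambda(g))\to\log|f_i(x)|$. Multiply by $c_i$ and sum over $i$.
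\end{proof}

\begin{proposition}[Local additivity]\label{prop:additive}
If $\psi(\lambda(\Gamma))\subset\Z$, then
\[
\phi(xy)=\phi(x)+\phi(y)
\]
for all $x,y$ in a neighborhood of $e$ in $G$.
\end{proposition}

\begin{proof}
For $x,y\in\Omega$, $1\leq i\leq k$ and $1\leq j\leq d_i$, put
\[
z_{ij}:=\frac{t_{ij}}{t_{i0}},\qquad
v_{ij}(x,y):=\frac{\rho_i(x)_{0j}\,\rho_i(y)_{j0}}{f_i(x)f_i(y)}.
\]
Matrix multiplication gives, for every $n\geq0$,
\begin{equation}\label{eq:product}
\frac{f_i(xg^ny)}{f_i(x)f_i(g^n)f_i(y)}=1+\sum_{j=1}^{d_i}z_{ij}^n\,v_{ij}(x,y).
\end{equation}
Let $d=\sum_id_i$, let $T=\diag(z_{ij})$, and let $v(x,y)=(v_{ij}(x,y))\in\C^d$. On the polydisc $\D=\{\zeta\in\C^d:|\zeta_{ij}|<1/d\text{ for all }i,j\}$, the principal branch of the logarithm defines a holomorphic function
\[
F(\zeta):=\sum_{i=1}^kc_i\log\Bigl(1+\sum_{j=1}^{d_i}\zeta_{ij}\Bigr),\qquad F(0)=0.
\]
If $T^nv(x,y)\in\D$, then the real number \eqref{eq:product} differs from $1$ by less than $1$, so it is positive. In that case $xg^ny\in\Omega$ and
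\begin{equation}\label{eq:defect}
\phi(xg^ny)-\phi(x)-\phi(g^n)-\phi(y)=F(T^nv(x,y)).
\end{equation}

Let $x,y\in\Gamma\cap\Omega$. Then \eqref{eq:defect} holds for all large $n$, and its right side tends to $0$. Its left side is an integer, since $\phi(\Gamma\cap\Omega)\subset\Z$ by Lemma \ref{lem:limit}. Both sides therefore vanish for large $n$. In other words, $v(x,y)$ belongs to the set $E$ of Lemma \ref{lem:identity}.

Now $E$ is Zariski closed, the map $v$ is rational and defined everywhere on $\Omega\times\Omega$, and $(\Gamma\cap\Omega)\times(\Gamma\cap\Omega)$ is Zariski dense in $\Omega\times\Omega$. Hence
\[
v(x,y)\in E\qquad\text{for all }x,y\in\Omega.
\]
Since $v(e,e)=0$, we have $v(x,y)\in E\cap\D$ for all $x,y$ near $e$, and then $F(v(x,y))=0$ by Lemma \ref{lem:identity}. As $\phi(e)=0$, the case $n=0$ of \eqref{eq:defect} is the desired identity.
\end{proof}

\section{Conclusion}

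\begin{proof}[Proof of Theorem \ref{m2}]
Suppose that $\psi(\lambda(\Gamma))$ generates a subgroup of $\R$ which is not dense. After rescaling $\psi$, we may assume that $\psi(\lambda(\Gamma))\subset\Z$. View $X,Y\in\g$ as left-invariant vector fields. By Proposition \ref{prop:additive}, the functions $X\phi$ and $Y\phi$ are constant near $e$, so
\[
D\phi_e([X,Y])=(XY\phi-YX\phi)(e)=0.
\]
Since $\g=[\g,\g]$, we get $D\phi_e=0$. But $D\phi_e|_{\fa}=\psi\neq0$ by \eqref{eq:onA}, a contradiction.
\end{proof}

The second part of Theorem \ref{m1} also uses Benoist's convexity theorem \cite{Ben97}. For completeness we include a proof, which follows the usual idea of inserting fixed elements between large powers.

\begin{lemma}\label{lem:convex}
The cone $\limitcone$ is convex.
\end{lemma}

\begin{proof}
Since $\limitcone$ is a closed cone and $\lambda(a^p)=p\lambda(a)$ for $p\geq1$, it suffices to show that $\lambda(a)+\lambda(b)\in\limitcone$ for all $a,b\in\Gamma$. Let $n\to\infty$ along a subsequence for which, for every $i$,
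\[
\frac{\rho_i(a^n)}{\|\rho_i(a^n)\|}\to P_i\neq0,\qquad
\frac{\rho_i(b^n)}{\|\rho_i(b^n)\|}\to Q_i\neq0.
\]
The linear span of $\rho_i(G)$ is an algebra which acts irreducibly on $V_i$ and $V_i^*$ and contains the rank one map $\lim t_{i0}^{-n}\rho_i(g^n)$. It is therefore all of $\End(V_i)$. It follows that none of the polynomial functions
\[
(x,y)\mapsto\tr\bigl(P_i\rho_i(x)Q_i\rho_i(y)\bigr)
\]
vanishes identically on the irreducible variety $G\times G$. Choose $x,y\in\Gamma$ at which they are all nonzero. Then each $P_i\rho_i(x)Q_i\rho_i(y)$ has positive spectral radius, and by \eqref{eq:radius},
\[
\chi_i(\lambda(a^nxb^ny))=\log\|\rho_i(a^n)\|+\log\|\rho_i(b^n)\|+O(1)
\]
along the subsequence. The spectral radius formula now gives
\[
\tfrac1n\lambda(a^nxb^ny)\to\lambda(a)+\lambda(b),
\]
and this limit lies in $\limitcone$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m1}]
In suitable linear coordinates, a proper closed subgroup of $\fa$ is $\R^p\times\Z^q\times\{0\}^{k-p-q}$ with $p<k$, so the last coordinate maps it into $\Z$. By Theorem \ref{m2}, no such subgroup contains $\lambda(\Gamma)$. This proves (1). In particular, $\limitcone$ spans $\fa$. A convex cone which spans $\fa$ has nonempty interior, so (2) follows from Lemma \ref{lem:convex}.
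\end{proof}

\begin{remark}
The proof also gives Quint's refinement \cite{Qui05} that the defects $\lambda(xy)-\lambda(x)-\lambda(y)$, for $x,y\in\Gamma$, generate a dense subgroup of $\fa$. Indeed, if $\psi$ maps all of them into $\Z$, then $\psi\circ\lambda$ is additive modulo $\Z$ on $\Gamma$, and Lemma \ref{lem:limit} shows that $\phi\equiv\psi\circ\lambda\pmod\Z$ on $\Gamma\cap\Omega$. The left side of \eqref{eq:defect} is then still an integer for $x,y\in\Gamma\cap\Omega$ and large $n$, and the rest of the argument is unchanged.
\end{remark}

\end{document}
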